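# Replica symmetry of the glassy phase in a disordered model for RNA folding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add arbitrarily weak independent noise, with exponential tails, to the pairing energies of the two-letter model of random RNA. We prove that at low temperature two replicas are locked at all distances, but the replica symmetry is not broken. Outside a set of chain lengths of density zero, the overlap distribution of a typical sample concentrates on a single value.

---

A random RNA molecule has many secondary structures of nearly equal energy. Do macroscopically different folds coexist in equilibrium, like the states of a mean-field spin glass? Or does a long molecule select one of them?

Pagnani, Parisi and Ricci-Tersenghi [1] found numerically a glassy transition with a broad overlap distribution. They described it as replica symmetry breaking (RSB), possibly of a strength that decreases with the length. Hartmann [2] observed that the distribution narrows at zero temperature, but this does not decide the question at positive temperature [3]. Later studies of low-energy excitations favored logarithmic [4], squared logarithmic [5] or power-law [6,7] energy scales. Lässig and Wiese [8] predicted that replicas are *locked* in the glass: the mean pairing probability and its mean square decay with the same exponent. These conclusions rest on simulations, scaling arguments or perturbation theory. One-dimensionality alone settles nothing, since long-range spin-glass chains can have a fluctuating overlap [9].

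Here we answer the question rigorously for the model of [1] with noisy pairing energies. Such noise, taken Gaussian, was used in [7] to lift accidental degeneracies. We first prove locking, and then show that two replicas meet along any sufficiently long chain of nested pairs. The last part of the argument excludes RSB when there is no such chain.

The bases $r_1,\dots,r_L$ are independent and identically distributed in a finite alphabet. A structure $S$ is a set of arcs $e=(i,j)$, of length $|e|=j-i$, such that:

a) $j-i\ge2$;

b) distinct arcs have no common endpoint and do not cross.

Its energy is
$$H[S]=\sum_{(i,j)\in S}\big[\epsilon(r_i,r_j)-\xi_{ij}\big],$$
where $\epsilon$ is any real symmetric matrix. The model of [1] has two letters, $\epsilon=-1$ for equal letters, $\epsilon=-2$ otherwise, and $\xi=0$.

We take the $\xi_{ij}$ independent with density $e^{-V_0}$. We assume that $V_0'$ and $V_0''$ are bounded and continuous, and that
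$$V_0(y)-V_0(x)\le C+(y-x)/T_0\qquad(x<y).\tag{1}$$
Logistic noise of width $\sigma$ has $T_0=\sigma$. Logistic noise of width $1$ with probability $\delta$, and of width $\delta$ otherwise, has variance $O(\delta)$ and $T_0=1$. This covers all the positive temperatures at which [1] measured the overlap distribution. For Student noise, $T_0$ is arbitrary.

Let $\omega$ denote the disorder, and $\omega_A$ its restriction to a set $A$ of sites. Replicas $S,S',S''$ are independent Gibbs samples given $\omega$. We write $\langle\cdot\rangle$ for the thermal average, and $\mathbb P,\mathbb E$ for the joint law of all random variables. Put $l_e=1_{e\in S}$ and $p_e=\langle l_e\rangle$. The overlap is $q=|S\cap S'|/L$.

**Theorem.** *Let $0<T<T_0$. There is $c>0$ such that $\mathbb E p_e^2\ge c\,\mathbb E p_e$ for all $L$ and $e$. Moreover*
$$\lim_{L_0\to\infty}\frac1{L_0}\sum_{L=L_0}^{2L_0}\mathbb E\big[\langle q^2\rangle-\langle q\rangle^2\big]=0.\tag{2}$$

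The first statement is locking. By contrast, the ratio $\mathbb Ep_e^2/\mathbb Ep_e$ decays as $|e|^{-3/2}$ in the molten phase [8]. The second statement is the absence of RSB.

The *ancestors* of a site $y$ are the arcs $(i,j)\in S$ with $i\le y\le j$, numbered from the innermost. The distance $d=\min(y-i,j-y)$ increases strictly along them. The ancestors of an arc are the arcs of $S$ enclosing it. An arc is *shared* if it lies in $S\cap S'$. An interval is *closed* if no arc has exactly one endpoint in it.

Given $\omega$ and that an interval is closed, its inside and outside are independent. Hence the Gibbs probability $p(e|b)$ of $e$, given an enclosing arc $b$, depends only on the disorder inside $b$. The *root* is a fictitious arc around the whole chain, with $p(e|\text{root})=p_e$.

Set $g_e=\xi_e/T$, with density $e^{-V}$, and let $\partial_e=\partial/\partial g_e$ and $\gamma=1-T/T_0$. For bounded $\Psi$, Lipschitz in $g_e$, integration by parts gives
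$$\mathbb E[l_e\,\partial_e\Psi(S,\omega)]=\mathbb E\big[l_e\Psi\,(V'(g_e)-1+p_e)\big],\tag{3}$$
$$\mathbb E[l_e\,\partial_e\Psi(S,S',\omega)]=\mathbb E\big[l_e\Psi\,(V'(g_e)-1-l'_e+2p_e)\big].\tag{4}$$

**(A) Locking.** *If an event $\mathcal A$, and a choice of arc $e\in S$ on it, depend only on $S$, then*
$$\mathbb P(\mathcal A,\ p_e<\eta)\le C\eta^\gamma\,\mathbb P(\mathcal A).\tag{5}$$

Condition on $S$ and on all the disorder except $g=g_e$. Then $p_e=(1+e^{g_0-g})^{-1}$ for a constant $g_0$, and $g$ has density proportional to $e^{-V(g)}p_e$. For $g<g_0$ this is proportional, within a factor two, to $\rho(g)=e^{g-V(g)}$. By (1), $\rho(g-z)\le Ce^{-\gamma z}\rho(g)$ for $z>0$. Integrating over $g<g_0$ gives (5). Taking $\mathcal A=\{e\in S\}$ proves the first part of the Theorem.

We also need to control $p(e|b)$. Fix $\omega$ and $e$, and reveal from the outside inward the arcs $b\in S$ that contain the interval of $e$. The values $p(e|b)$ form a martingale starting at $p_e$ and ending at $l_e$. This has two consequences, conditionally on $e\in S$.

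First, the values form a submartingale in $[0,1]$. By the upcrossing inequality, the mean number of disjoint stretches on which they oscillate by more than $\delta$ is at most $C(\delta)$.

Second, by optional stopping, their minimum $\mu_e$ is below $\eta p_e$ with probability at most $\eta$. So if the choice of $e$ and the event $\mathcal A$ are decided by $e$ and the structure inside it,
$$\mathbb P(\mathcal A,\ \mu_e<\eta)\le C\eta^{\gamma/2}\,\mathbb P(\mathcal A).\tag{6}$$

We now turn to long chains of nested arcs. For large $N$ let
$$h(N)=\Big\lceil\exp\sqrt{\log N\,\log\log N\,\log\log\log N}\,\Big\rceil.$$

**(B) Long chains contain a shared arc.** *Choose an ancestor $a$ of a fixed site by a rule that looks only at $a$ and the structure inside it. Let $N=N(a)\ge\max(|a|,N_0)$ be a deterministic function of $a$. Consider the event that the first $h(N)$ ancestors of $a$ exist, have length at most $N$, and are all unshared. Its probability is at most $\varepsilon(N_0)$, where $\varepsilon(N_0)\to0$ as $N_0\to\infty$, uniformly in $L$, the site and the rule.*

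The arcs $a$ chosen with probability below $N(a)^{-4}$ contribute $O(N_0^{-2})$ in total. Condition on any other value of $a$, and write $\bar{\mathbb E}$ for the resulting expectation.

Define $J$ by $4^J\le h(N)<4^{J+1}$. Let $e_1,\dots,e_{4^J}$ be the first ancestors of $a$, completed if necessary by copies of the root, which is always shared. Let $\mathcal G$ be the event that all are true arcs of length at most $N$, and put $\mathbb E_{\mathcal G}=\bar{\mathbb E}[1_{\mathcal G}\,\cdot\,]$. We abbreviate $e_s$ by $s$, and set $X'=\{s:e_s\in S'\}$ and $X''=\{s:e_s\in S''\}$.

At level $j=1,\dots,J$, divide the indices into blocks $I$ of length $4^j$. Each block has consecutive quarters $I_1,\dots,I_4$ of length $n=4^{j-1}$. Let $\mathrm{Av}$ be the uniform average over $j$ and over the blocks of level $j$. Put $u_i'=|X'\cap I_i|/n$, and define $u_i''$ likewise. The first step is the bound
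$$\mathrm{Av}\,\mathbb E_{\mathcal G}|u_4'u_2''-u_2'u_4''|\le C\,\frac{\log J}{J}.\tag{7}$$

Take $\eta=J^{-2/\gamma}$. For the proof of (7) only, remove from $X'$ and $X''$ the indices with $\mu_s<\eta$. By (6) this costs $C/J$. Let $K$ be the least power of four above $J^3/\eta$. The levels with $n<K$ cost $C\log J/J$. At the other levels, cut each quarter into $K$ equal pieces, and call a piece *full* if both sets meet it.

The expression in (7) vanishes unless both sets meet $I$, and it is always at most $|u_2'-u_2''|+|u_4'-u_4''|$. Suppose $X'$ meets $I$ but misses a piece. Then at least half the indices of that piece have their distance to $X'$ in $[n/(4K),4n]$. A given index has this property at $O(\log K)$ levels. The same holds for $X''$. Thus the pieces that are not full contribute at most $C\log J/J$.

The points of $X'\cap X''$ cut the indices into segments. Exchange the parts of $S'$ and $S''$ lying between the arcs that bound one segment, as in disagreement percolation [10]. For the two extreme segments, exchange the whole inner or outer part. This preserves the law, the set $X'\cap X''$ and the full pieces. It reverses the sign of that segment's contribution to $u_i'-u_i''$.

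The full pieces therefore contribute a quantity of mean square at most $\mathbb E_{\mathcal G}(m+2)/K$. Here $m$ is the largest number of full pieces of $I_i$ within one segment.

To bound $m$, fix $\omega$, $S$ and $X''$, and start at the top of a piece. Let $c_0$ be the highest point of $X'$ at or below that position. Recursively, let $y_r$ be the highest point of $X''$ at or below $c_r$, and $c_{r+1}$ the highest point of $X'$ at or below $y_r$. The index $c_r$ is decided by $S'$ outside $e_{c_r}$. So, given the past, $y_r\in X'$ with probability at least $\mu_{y_r}\ge\eta$.

Until this happens, every full piece that is passed contains some $c_r$ or $y_r$. Hence $m\ge2r$ has probability at most $K(1-\eta)^r$. The mean square above is at most $C\log K/(\eta K)\le C/J^2$, which proves (7).

The second step uses the derivative
$$\mathcal D=\frac{u_4'}n\sum_{s\in I_2}\partial_s-\frac{u_2'}n\sum_{s\in I_4}\partial_s.$$
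When (4) is applied to $\mathcal D$, the terms in $l'_e$ cancel. Thus $\mathbb E_{\mathcal G}\mathcal D\Psi=\mathbb E_{\mathcal G}\Psi(F_1+F_2)$, where
$$F_1=\frac{u_4'}n\sum_{I_2}(V'(g_s)-1)-\frac{u_2'}n\sum_{I_4}(V'(g_s)-1)$$
and $F_2$ is twice the average of $u_4'u_2''-u_2'u_4''$ over $S''$.

Let $\psi(z)=\max(-1,\min(z,1))$. Since $|\mathcal DF_1|\le C/n$, the choice $\Psi=\psi(\sqrt nF_1)$ gives $\mathbb E_{\mathcal G}|F_1|\le Cn^{-1/2}+\mathbb E_{\mathcal G}|F_2|$. With (7), for any Lipschitz functions $|\Psi_I|\le1$,
$$\mathrm{Av}\,|\mathbb E_{\mathcal G}\mathcal D\Psi_I|\le C\log J/J.\tag{8}$$

For a fixed arc $e$ let $Y(e)=\log\mathbb E[p_e|\omega_e]\le0$, where $\omega_e$ is the disorder on the interval of $e$. Put $Y_t=Y(e_t)$. We have $\mathbb P(e\in S,\,Y(e)<-z)\le e^{-z}$. There are at most $N^2$ candidate arcs, and the conditioning on $a$ costs at most a factor $N^4$. Hence $\mathbb E_{\mathcal G}\max_t|Y_t|\le C\log N$.

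Set $D_I=\max_{I_3}Y-\max_{I_1}Y$. The maximum over $I$ exceeds the mean of the four quarter maxima by at least $|D_I|/4$. Adding these gains over the levels, as in discrepancy theory [11], we obtain
$$\mathrm{Av}\,\mathbb E_{\mathcal G}|D_I|\le C\log N/J.$$

Let $\mathcal H_t$ be generated by $e_t$, its disorder and the structure inside it. This is a filtration. We have $\partial_sY_t=0$ for $s>t$, and
$$\partial_sY_t=p(s|t)-\bar{\mathbb E}[p_s|\mathcal H_t]\qquad(s<t).\tag{9}$$
Therefore, almost surely, $\mathcal DD_I=u_4'n^{-1}\sum_{s\in I_2}\partial_sY_{t_*}$, where $t_*$ maximizes $Y$ on $I_3$. In particular $|\mathcal DD_I|\le1$. Apply (8) to $\psi(D_I/R)$ with $R=(\log N/\log J)^{1/2}$. This gives
$$\mathrm{Av}\,\mathbb E_{\mathcal G}\mathcal DD_I\le C\frac{R\log J}{J}+C\frac{\log N}{RJ}\le C\frac{\sqrt{\log N\log J}}{J}\longrightarrow0.\tag{10}$$

The third step bounds the same quantity from below. Let $\theta$ be $1_{\mathcal G}$ times the probability that $X'=\emptyset$, given $\omega$ and $S$. Put $\theta_*=\min_t\bar{\mathbb E}[\theta|\mathcal H_t]$. For $s\in I_2$ and $t\in I_3$, conditioning on the highest point of $X'\cap I_3$ gives
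$$p_s\le(1-\theta)\,p(s|t)+\mathbb P(s\in X',\,X'\cap I_3=\emptyset\,|\,\omega,S)+\operatorname*{osc}_{t'\in I_3}p(s|t').$$
Let $\Xi_I$ be $1/n$ times the sum of the last two terms over the true arcs in $I_2$.

If $X'$ meets $I_2$ and misses $I_3$, half the indices of $I_3$ have their distance to $X'$ in $[n/4,2n]$. The counting used for (7) shows that this event has average probability $O(1/J)$. For fixed $s$, the intervals $I_3$ of the blocks with $s\in I_2$ are disjoint. So the oscillation term averages to at most $C\delta+C(\delta)/J$ for every $\delta$. Thus $\mathrm{Av}\,\bar{\mathbb E}\,\Xi_I\to0$.

Write $\bar\mu_i$ for the mean of $\mu_s$ on $I_i$. By (9), on $\mathcal G$,
$$\mathcal DD_I\ge u_4'\bar\mu_2\theta_*-\max_t\bar{\mathbb E}[\Xi_I|\mathcal H_t].$$
The last term is negligible by Doob's inequality. The average of $u_4'$ over $S'$ is at least $\bar\mu_4$. Hence (10) gives $\mathrm{Av}\,\mathbb E_{\mathcal G}[\bar\mu_2\bar\mu_4\theta_*]\to0$, and (6) gives $\mathbb E_{\mathcal G}\theta_*\to0$. Optional stopping gives $\bar{\mathbb E}[\theta;\theta_*<\delta]\le\delta$. Therefore $\bar{\mathbb E}\theta\to0$, which proves (B).

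We can now reduce (2) to a geometrical statement. Take $L$ uniform in $[L_0,2L_0]$ and $x$ uniform in $[1,L]$. Let $U$ be the event that $x$ has no shared ancestor with $d\le2L^{0.95}$. It suffices to prove
$$\mathbb P(U)\to0.\tag{11}$$

To see this, group the sites into regions according to their innermost shared ancestor, or the root if there is none. Exchanging $S$ and $S'$ within one region preserves their law. So, in the thermal covariance
$$\mathrm{Cov}(l_e,l_f)=\tfrac12\langle(l_e-l_e')(l_f-l_f')\rangle,$$
the configurations with $e$ and $f$ in different regions cancel. A site is the left end of at most two arcs of $S\cup S'$. Consequently
$$\langle q^2\rangle-\langle q\rangle^2\le\frac2{L^2}\sum_{e,f}|\mathrm{Cov}(l_e,l_f)|\le\frac4{L^2}\sum_{x,y}\langle1_{x,y\text{ in one region}}\rangle.$$
Each region contains $O(L^{0.95})$ sites at which $U$ fails. Thus (11) implies (2).

Suppose instead that $\mathbb P(U)\to u>0$ along a subsequence. We refine the subsequence so that the countably many bounded quantities used below converge. We also require that $(S,S',1_U)$, seen from $x$, converge locally in law. Partners at $\pm\infty$ are allowed in the limit.

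For an integer $k$ put
$$M=2^k,\qquad h=h(4^k),\qquad M_+=Mh^2,\qquad\eta_k=\max\big(\varepsilon(4^k)^{1/2},h^{-1/2}\big).$$
Call an event *negligible* if its probability vanishes as $L_0\to\infty$ and then $k\to\infty$. Let $y$ be a site chosen independently of the disorder and the replicas. Assume that it is asymptotically uniform, and that $|x-y|$ is bounded for each $k$.

**(C) On $U$ the structure is shallow.** *On $U$, up to a negligible event:*

*(i) $y$ has fewer than $2h$ ancestors of length at most $4^k$;*

*(ii) at most $h^3$ possible arcs over $y$, of length at most $4^k$, have $p_e\ge\eta_k$;*

*(iii) no ancestor of $y$ longer than $M_+$ has $d\le3M$;*

*(iv) $y$ is not paired at distance $M$ or more.*

Let $U_n(y)$ be the event that $y$ has no shared ancestor with $n\le d\le L^{0.95}$. These events increase with $n$, so their limiting probabilities converge. They contain $U$ once $n\ge|x-y|$ and $L$ is large. Thus $U\setminus U_h(y)$ is negligible. Applying (B) to the $h$-th ancestor of $y$ proves (i).

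If (ii) fails, then with Gibbs probability at least $\eta_k/2$ the replica $S'$ contains at least $\eta_kh^3/2>4h^2$ of these arcs. After the first ancestor of $y$ in $S'$, cut the next $4h^2$ into groups of $h$. If (i) holds, at least half the groups miss $S$. By (B) with the replicas exchanged,
$$\mathbb P\big(\text{(i) holds and (ii) fails}\big)\le4\varepsilon(4^k)/\eta_k\to0.\tag{12}$$

For (iii), note that the arcs of $S$ with lengths in any subset of $(\ell,2\ell]$ form at most $L/\ell$ disjoint nested chains. Take $\ell$ dyadic. If $2\ell\le4^k$, an offending ancestor is, by (i), among the top $2h$ arcs of its chain. The fraction of sites within $3M$ of the ends of such arcs is at most $C\sum_{\ell\ge M_+/2}Mh/\ell=O(1/h)$.

If an offending ancestor is longer than $4^k$, the first ancestor $a$ longer than $4^k$ also has $d\le3M$. Split $(\ell,2\ell]$ into $\lceil\ell^{0.1}\rceil$ classes of width at most $\ell^{0.9}$. At most $CL\ell^{-0.8}$ arcs have fewer than $\ell^{0.1}$ ancestors in their own class. Summing over dyadic $\ell\ge M^2$, the probability that $a$ is one of them is $O(M^{-0.6})$.

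Otherwise $a$ has $\ell^{0.1}$ ancestors of length at most $2\ell$, all with $d\le3M+\ell^{0.9}\le L^{0.95}$. Apply (B) to the $h$-th of them, with $N$ twice its length. Up to a negligible event, this contradicts $U_h(y)$ and proves (iii). Finally, (iv) follows from (iii) at scale $\lfloor k/2\rfloor$.

One consequence of (C) is that, in the local limit,
$$\text{on }U,\ x\text{ has infinitely many ancestors of finite length.}\tag{13}$$
Indeed, (iii) at $y=x\pm M$ shows that on $U$ no site has a partner at infinity. Consider the shift-invariant event that there are no such partners and that $x$ has finitely many ancestors. On it, the line is tiled by maximal arcs and unpaired sites.

Suppose this event has positive probability. For a fixed length $n$, let $E_l$ be the event that $[x,x+l]$ is closed and begins and ends with an arc of length $n$. For $n=0$ we mean an unpaired site. The ergodic theorem gives $\sum_{2n+2\le l\le R}\mathbb P(E_l)\ge cR$ for some $n$ and all large $R$.

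Now replace the two end arcs, of Boltzmann weights $w_1$ and $w_2$, by the arc $(x,x+l)$, of weight $w$. Unpaired sites have weight one. The map is injective, so $\langle1_{E_l}\rangle\le(w_1w_2/w)\,p_{(x,x+l)}$. Since $\sum_lp_{(x,x+l)}\le1$, the sum above is at most $K+R\,\mathbb P(w_1w_2/w>K)$ for every $K$. It is therefore $o(R)$, which proves (13).

To apply (3) we need an event that depends on $S$ alone. Let $U^*=\{\mathbb P(U|L,x,S)\ge u/2\}$. Then $\mathbb P(U\cap U^*)\ge u/2-o(1)$. A property of $S$ that is negligible on $U$ is negligible on $U^*$. Together with (12), this shows that (C) also holds on $U^*$.

Shallowness lets us determine rather precisely the likelihood of a branching point. For $y<y'$, call an interval $[a,b)\ni y$ *canonical for $(y,y')$* if two conditions hold. First, $a$ is the left end of one of the first $2h$ ancestors of $y$, or $a=y$ is unpaired. Second, $b$ is the largest integer $b\le y'$ with $[a,b)$ closed. A structure has at most $2h+1$ such intervals. Hence, under any measure on structures,
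$$\text{at most }3h^8\text{ intervals are canonical for }(y,y')\text{ with probability}\ge h^{-7}.\tag{14}$$

Divide the line into dyadic cells $\Gamma=[c,c+M)$. For each cell choose independent uniform sites
$$x_1\in[c-M,c),\qquad x_2\in[c+M,c+2M),\qquad x_3\in[c+2M_+,c+2M_++M).$$
A *label* $\tau$ consists of $L$, these sites, and integers $a_i$ with
$$x_1-M_+\le a_1\le x_1<a_2\le x_2<a_3\le x_3,$$
all lying in $[1,L]$. Put $A=[a_1,a_2)$ and $B=[a_2,a_3)$, and let $O$ be the rest of the chain. Let $\mathcal J_\tau$ be the event that $A$ is canonical for $(x_1,x_2)$ and $B$ is canonical for $(x_2,x_3)$.

On $\mathcal J_\tau$, the site $a_1$ starts the longest ancestor of $x_1$ not covering $x_2$, or equals $x_1$ if there is none. The same holds for $a_2$, with $x_1$ and $x_2$ exchanged. So at most one label occurs for each cell.

Conversely, suppose (C) holds at $x_1$ and $x_2$. Then these choices give a label that occurs. By (5) and (ii), up to a negligible event, each of $a_1,a_2$ lies in a list of at most $h^3+1$ sites determined by the disorder and the $x_i$. Thus on $U^*$, up to a negligible event, a label occurs and satisfies $\langle1_{\mathcal J_\tau}\rangle\ge h^{-7}$. This holds for every cell within a fixed number of cells of $x$.

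Define $G_A=\mathbb P(\mathcal J_\tau|\omega_A)$ and $G_B=\mathbb P(\mathcal J_\tau|\omega_B)$.

**(D) Branching likelihoods are concentrated.** *There are deterministic numbers $z_A(\tau)$ and $z_B(\tau)$ with the following property. For a uniform cell, it is negligible that a label occurs with $\langle1_{\mathcal J_\tau}\rangle\ge h^{-7}$ and*
$$\max\big(|\log G_A-z_A|,\ |\log G_B-z_B|\big)>34\log h.$$

We compare with three shorter chains. Deleting $B$ gives a chain $AO$ whose partition function satisfies $Z\ge Z_BZ_{AO}$. Structures in $\mathcal J_\tau$ remain admissible after the deletion, and $A$ becomes canonical for $(x_1,x_3-|B|)$. The Gibbs probability of this last event in $AO$ is therefore at least $\langle1_{\mathcal J_\tau}\rangle$. Let $\mathcal E_{AO}$ be the event that it is at least $h^{-7}$. Define $\mathcal E_{BO}$ in the same way by deleting $A$.

For the third chain, concatenate $[x_2,a_3)$, $A$ and $[a_2,x_2)$, and forbid the arc joining its two ends. This is a cyclic rotation of $A\cup B$, so its partition function is at most $Z_{A\cup B}$. Structures in $\mathcal J_\tau$ restrict to admissible structures on it. In these, $A$ is canonical for $x_1$ and the position just beyond the last site. Let $\mathcal E_{AB}$ be the event that this has Gibbs probability at least $h^{-7}$.

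If $\langle1_{\mathcal J_\tau}\rangle\ge h^{-7}$, all three events hold. Call their probabilities $v_{AO},v_{BO},v_{AB}$. Given $\omega_A$, the events $\mathcal E_{AB}$ and $\mathcal E_{AO}$ are independent. The event $\mathcal E_{BO}$ is independent of $\omega_A$. Let $G^\circ$ be the contribution to $G_A$ from $\{\langle1_{\mathcal J_\tau}\rangle\ge h^{-7}\}$. Then
$$G^\circ\le v_{BO},\qquad G^\circ\le\mathbb P(\mathcal E_{AB}|\omega_A)\,\mathbb P(\mathcal E_{AO}|\omega_A).$$
By Cauchy–Schwarz, as in Finner's inequality [12],
$$\mathbb E[G^\circ;\,G^\circ<h^{-34}v_{BO}]\le h^{-17}\sqrt{v_{AB}v_{AO}v_{BO}}.\tag{15}$$

To sum over labels, use the three groups of parameters
$$(x_1-a_1,|A|),\qquad(x_2-a_2,|B|),\qquad(a_1,\,x_3-a_3,\,|O|).$$
Each $v$ depends only on the two groups named in its subscript. Each shorter chain has the disorder law of a fresh sample. Summing (14) over its length and over the pair $(y,y')$ gives
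$$\sum v_{AB}\le CM_+^2h^8,\qquad\sum v_{AO},\ \sum v_{BO}\le CL_0^2M_+h^8.$$
The Loomis–Whitney inequality [13] states that $\sum_{i,j,l}\sqrt{f_{ij}f'_{il}f''_{jl}}\le(\sum f\sum f'\sum f'')^{1/2}$ for nonnegative arrays. So the sum of (15) over labels is at most $CL_0^2M^2/h$. Each value of $(L,x_1,x_2,x_3)$ has probability at most $C/(L_0^2M^2)$. These cases thus have total probability $O(1/h)$.

The cases with $G_A>h^{34}G^\circ$ have total probability at most $h^{-34}$, because at most one label occurs. In all remaining cases $h^{-34}v_{BO}\le G_A\le h^{34}v_{BO}$. This proves (D) with $z_A=\log v_{BO}$. The same argument gives $z_B=\log v_{AO}$.

We now reach a contradiction by adapting the rigidity method of Ghosh and Peres [14]. We build a statistic that is nearly zero, yet responds to a change of one pairing energy.

When a label occurs for the cell $\Gamma$, put $I(\Gamma)=A\cup B\supset\Gamma$. Let $W_k(\Gamma)$ be the sum of $\log G_A-z_A$ and $\log G_B-z_B$, each truncated at $\pm35\log h$. When no label occurs, set $I(\Gamma)=\emptyset$ and $W_k(\Gamma)=0$.

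Let $\Gamma_k$ be the cell of $x$. Let $\overline W_k$ be the mean of $W_k$ over the 64 cells in $\Gamma_{k+6}$. Summing over the multiples of six in $[k_0,k_1]$, define
$$\Theta=\sum_kc_k\big(W_k(\Gamma_k)-\overline W_k\big),\qquad c_k\propto\frac1{\log^2h(4^k)},\qquad\sum_kc_k=1.$$
As functions of $x$, the terms are dyadic martingale differences, up to end effects that vanish as $L_0\to\infty$. Therefore
$$\limsup_{L_0\to\infty}\mathbb E\,\Theta^2\le C\Big(\sum_k\frac1{k\log k\log\log k}\Big)^{-1}\longrightarrow0\qquad(k_1\to\infty).\tag{16}$$

Let $e$ be the $n$-th ancestor of $x$. From now on, expectations involving $e$ are restricted to the event that it exists and has length at most $n_1$. Apply (3) to $1_{U^*}\arctan\Theta$ and sum over the possible values of $e$. Since $|\partial_e\Theta|\le2$,
$$|\mathbb E[\partial_e\Theta;U^*]|\le C\,\mathbb E|\Theta|.\tag{17}$$
We show that the left side stays bounded away from zero.

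There are finitely many positions of $e$ relative to $x$. Fix one, and let $\Lambda_R=[x-R,x+R]$ with $R>n_1$. Let $\mathcal B_R$ be generated by $\omega$, $S'$ and the arcs of $S$ not contained in $\Lambda_R$. Let $\mathcal F_R$ be generated by the disorder on $\Lambda_R$, the arcs of $S$ within it, and the set of its sites paired outside. Both also contain $L$, $x$ and the auxiliary sites $x_i$. Put
$$m_R=\mathbb E[l_e|\mathcal B_R],\qquad\pi_R=\mathbb E[p_e|\mathcal F_R].$$

The first is a reverse martingale and the second a martingale. Their limiting second moments are monotone and bounded. Hence, after $L_0\to\infty$, the differences $m_R-m_{R'}$ and $\pi_R-\pi_{R'}$ are small in mean square for large $R$, uniformly in $R'>R$. By orthogonal projection, conditional expectations given any intermediate information are equally close to them. By planarity, $m_R$ is also $\mathcal F_R$-measurable.

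For each of the 64 cells, $\Lambda_R$ avoids the six points of its label except with probability $O(R/M)$. It then lies in $A$, in $B$, or outside both. In the last case $\partial_eW_k=0$. In the first case $\partial_eG_B=0$, and
$$\partial_e\log G_A=\langle l_e|\mathcal J_\tau\rangle-\mathbb E[p_e|\mathcal J_\tau,\omega_A].$$
Here we used that $\mathcal J_\tau$ consists of the closure of $A$ and separate conditions inside and outside $A$.

The first term is the conditional mean of $l_e$ given the label, $\omega$, $S'$ and the structure outside $A$. For large $R'$, this information lies between $\mathcal B_{R'}$ and $\mathcal B_R$. The second term is the conditional mean of $p_e$ given the label, $\omega_A$ and the structure inside $A$. This lies between $\mathcal F_R$ and $\mathcal F_{R'}$. The case $\Lambda_R\subset B$ is identical.

By (D), the truncations are inactive on $U^*$ up to a negligible event. So on $U^*$,
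$$\partial_e\Theta=(m_R-\pi_R)\,\Phi+\text{error}.\tag{18}$$
Here $\Phi=\sum_kc_k\phi_k$, and $\phi_k$ is the fraction of the 64 cells $\Gamma'$ with $x\notin I(\Gamma')$. The error is arbitrarily small in mean when $R$ and then $k_0$ are large, uniformly in $k_1$.

We next show that $\Phi\ge1/4$ with high probability. Suppose $\Gamma'$ lies at least three cells to the left of $\Gamma$, and that each of $I(\Gamma)$, $I(\Gamma')$ meets the other cell. The first arc $b$ of $I(\Gamma)$ then starts in or before $\Gamma'$.

Apart from two choices of $\Gamma'$ for each $\Gamma$, the arc $b$ covers both $x_1(\Gamma')$ and $x_2(\Gamma')$. It therefore encloses $I(\Gamma')$. This forces $I(\Gamma')$ to end in $\Gamma$ or in the next cell, which leaves two choices of $\Gamma$ for each $\Gamma'$.

Including the pairs at distance one or two, there are at most $6\cdot64$ unordered pairs for which both intersections occur. Let $f_k\le\phi_k$ be the fraction of cells $\Gamma'$ with $\Gamma_k\cap I(\Gamma')=\emptyset$. Its mean over $\Gamma_{k+6}$ is at least $(63/2-6)/64>1/3$. The centered $f_k$ are again martingale differences, and $\sum c_k^2\to0$. Hence $\mathbb P(\Phi<1/4)\to0$ as $k_1\to\infty$.

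It remains to bound $m_R-\pi_R$ from below. Put $\vartheta=\mathbb P(U|L,x,\omega,S)$. Let $b$ be the longest shared ancestor of $x$ of length at most $R'$. Let $\mathcal K$ be the event that $b$ exists and strictly encloses $\Lambda_R$. Given $\omega$ and $S$, its probability is at most $1-\vartheta$. Decomposing according to $S'$,
$$p_e=\mathbb E[\,p(e|b);\mathcal K\,|\,\omega,S]+\mathbb P(e\in S',\mathcal K^c\,|\,\omega,S).$$

On $\mathcal K$, the quantity $p(e|b)$ is a conditional mean of $l_e$ given information between $\mathcal B_{R'}$ and $\mathcal B_R$. So it is close to $m_R$.

For the last term, let $L_0\to\infty$ and then $R'\to\infty$. Its mean is at most the probability, in the local limit, that $x$ has finitely many finite shared ancestors and that one of them has index at least $n$. This tends to zero as $n\to\infty$, uniformly in $n_1$ and $R$.

We conclude that $p_e\le(1-\vartheta)m_R+\zeta$, where $\zeta\ge0$ has arbitrarily small mean. Condition on $\mathcal F_R$, and then use $m_R\ge p_e-\zeta$. This gives
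$$m_R-\pi_R\ge p_e\,\mathbb P(U|\mathcal F_R)-\zeta-\mathbb E[\zeta|\mathcal F_R].\tag{19}$$

By (5), choose $\eta$, independent of $n$, with $\mathbb P(p_e<\eta)\le u/10$. By (13), for each $n$ we can choose $n_1$ so that the restriction on $e$ removes at most $u/10$ from $U$. The part of $U$ where $\mathbb P(U|\mathcal F_R)<u/10$ has probability at most $u/10$. At least $u/5-o(1)$ of $U\cap U^*$ remains. Equations (18) and (19) give
$$\mathbb E[\partial_e\Theta;U^*]\ge\eta u^2/200-\text{error}.$$

Choose $n$, $n_1$, $R$, $k_0$, $k_1$ and $L_0$ large, in that order. The error is then arbitrarily small, which contradicts (16) and (17). This proves (11) and the Theorem.

Equation (2) concerns the width of the overlap distribution within a sample. The fluctuations between samples also vanish for generic noise. Assume that $|\xi|$ has some finite exponential moment. Multiply each pair weight by $\exp(t\nu_e-t^2/2)$, with independent standard Gaussians $\nu_e$ and $t>0$. Gaussian convolution preserves our hypotheses, so (2) still holds.

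*For all but countably many $t$, the disorder-averaged $P(q)$ converges to a single delta function along a set of lengths of density one.*

The argument is that of Ghirlanda and Guerra [15]. The limit $\varphi(t)=\lim L^{-1}\mathbb E\log Z$ exists by superadditivity. It is finite because there are at most $3^L$ structures. The Efron–Stein inequality and $\sum_ep_e^2\le L/2$ give $\mathrm{Var}\log Z=O(L\log^2L)$. The function $\varphi(t)+t^2/4$ is convex, so $\varphi$ is differentiable outside a countable set.

Put $Q=L^{-1}\sum_e(\nu_e-t)l_e$. For either sign of $\delta$,
$$\log\langle e^{\delta LQ}\rangle\le\log Z(t+\delta)-\log Z(t)+\delta^2L/4.$$
At a point of differentiability, this gives $Q\to\varphi'(t)$ in probability. The convergence also holds in mean, since $\max_S|Q|$ is bounded in mean square.

Gaussian integration by parts gives $\mathbb EQ=-t\,\mathbb Eq$. It also gives $\mathbb E[Qq]=t\,\mathbb E[q^2-2q\tilde q]$, where $\tilde q$ is the overlap of $S$ and $S''$. By (2), the latter equals $-t\,\mathbb Eq^2+o(1)$ along a set of lengths of density one. Hence $\mathbb Eq^2-(\mathbb Eq)^2\to0$ there, and $q\to-\varphi'(t)/t$.

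The proof has definite limits. It does not cover noise that is exactly zero, purely Gaussian noise, or $T=0$. It gives no rate and allows an exceptional set of lengths of density zero. It does not locate the transition. It is compatible with the growth $\chi\propto L^{0.6}$ of the susceptibility $\chi=L\,\mathbb E[\langle q^2\rangle-\langle q\rangle^2]$ measured in [1], since it asserts only $\chi=o(L)$.

To summarize, the perturbed model is a replica-symmetric glass at every temperature $0<T<T_0$. Pairs of every length are locked, while two replicas differ only in regions that are small compared with the molecule. Any RSB in the model of [1] is therefore destroyed by an arbitrarily weak perturbation of its pairing energies.

---

[1] A. Pagnani, G. Parisi and F. Ricci-Tersenghi, Phys. Rev. Lett. **84**, 2026 (2000).

[2] A. K. Hartmann, Phys. Rev. Lett. **86**, 1382 (2001).

[3] A. Pagnani, G. Parisi and F. Ricci-Tersenghi, Phys. Rev. Lett. **86**, 1383 (2001).

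[4] R. Bundschuh and T. Hwa, Phys. Rev. E **65**, 031903 (2002).

[5] S. Hui and L.-H. Tang, arXiv:q-bio/0608020.

[6] F. Krzakala, M. Mézard and M. Müller, Europhys. Lett. **57**, 752 (2002).

[7] E. Marinari, A. Pagnani and F. Ricci-Tersenghi, Phys. Rev. E **65**, 041919 (2002).

[8] M. Lässig and K. J. Wiese, arXiv:q-bio/0511032. For a numerical test see W. D. Baez, K. J. Wiese and R. Bundschuh, Phys. Rev. E **99**, 022415 (2019).

[9] S. Franz, arXiv:2612.43423.

[10] J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).

[11] W. M. Schmidt, Acta Arith. **21**, 45 (1972).

[12] H. Finner, Ann. Probab. **20**, 1893 (1992).

[13] L. H. Loomis and H. Whitney, Bull. Amer. Math. Soc. **55**, 961 (1949).

[14] S. Ghosh and Y. Peres, Duke Math. J. **166**, 1789 (2017).

[15] S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998).
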